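\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\U}{\mathbb U}\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}
\newcommand{\X}{\mathfrak X_{\U_n}(\Sigma_g)}
\newcommand{\fb}{\mathfrak b}\newcommand{\fu}{\mathfrak u}\newcommand{\fe}{\mathfrak e}
\newcommand{\sU}{\mathsf U}\newcommand{\sD}{\mathsf D}\newcommand{\sH}{\mathsf H}\newcommand{\sS}{\mathsf S}
\newcommand{\cA}{\mathcal A}\newcommand{\cR}{\mathcal R}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\tr}{tr}
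\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}

\title{Non-Polynomial Virtual Classes of Representation Varieties\\ of Upper Triangular Matrices via Coadjoint Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\U_n$ be the group of invertible upper triangular $n\times n$ matrices. Hablicsek and Vogel computed the virtual classes of the $\U_n$-representation varieties of surface groups for $n\le4$, and conjectured that these classes are polynomials in the class of the affine line for every rank $n$ and genus $g$. We disprove this conjecture: for all large $n$ and all $g\ge n^4$, the $E$-polynomial is not a polynomial in $uv$. Furthermore, every irreducible Galois representation in the cohomology of a smooth projective variety over $\QQ$ occurs, up to a Tate twist, in the Euler characteristics of these representation varieties.

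\medskip\noindent\emph{Key words:} representation variety; Grothendieck ring of varieties; coadjoint orbit; matroid
\end{abstract}

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g$, and $G$ a linear algebraic group. The homomorphisms $\pi_1(\Sigma_g)\to G$ are the points of the \emph{$G$-representation variety}
\[ \mathfrak X_G(\Sigma_g)=\big\{(A_1,B_1,\dots,A_g,B_g)\in G^{2g}\mid [A_1,B_1]\cdots[A_g,B_g]=1\big\}. \]
Two invariants of this variety have been much studied. One is its virtual class in the Grothendieck ring $\mathrm K(\mathbf{Var}_\CC)$. The other is its $E$-polynomial, the image of the virtual class under the ring morphism $e\colon\mathrm K(\mathbf{Var}_\CC)\to\ZZ[u,v]$ that records the mixed Hodge numbers of compactly supported cohomology. This morphism sends $q=[\mathbb A^1]$ to $uv$. Hausel and Rodr\'iguez-Villegas \cite{HRV} computed $E$-polynomials by counting points over finite fields. Gonz\'alez-Prieto, Logares and Mu\~noz \cite{GLM} introduced a topological quantum field theory, which gives access to the virtual classes themselves.

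Hablicsek and Vogel \cite{HV} applied the second method to the group $\U_n$ of invertible upper triangular matrices. Their main theorem gives $[\X]$ for $n=2,3,4$. In each case the class is of \emph{balanced type}, that is, it lies in $\ZZ[q]$. This led them to the following motivic analogue of Higman's conjecture \cite{Hig} on the number of conjugacy classes of unitriangular groups.

\begin{Conjecture}[{\cite[Conjecture 1.3]{HV}}]\label{conj}
For all $n$ and $g$, one has $[\X]\in\ZZ[q]$.
\end{Conjecture}

Vogel \cite{Vog} proved the conjecture for $n\le5$, and showed that $e(\X)\in\ZZ[uv]$ for $n\le10$. In the opposite direction, Halasi and P\'alfy \cite{HP} found pattern groups with non-polynomial class numbers, and Pak and Soffer \cite{PS} showed that such a class number is one term of a sum for the class number of the unitriangular group of size $59$. Such results leave open whether the non-polynomial terms cancel. Excluding cancellation is also the main difficulty here.

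\subsection{Main results}

\textbf{Virtual classes and $E$-polynomials.} We show that Conjecture \ref{conj} fails in every sufficiently large rank.

\begin{Theorem}\label{main1}
Let $a\ge1$. For all sufficiently large $n$ and all $g\ge n^4$, some monomial $u^{j+a}v^j$ has a non-zero coefficient in $e(\X)$. In particular, $[\X]$ is not of balanced type, and neither is its product with any non-zero element of $\ZZ[q]$.
\end{Theorem}

\textbf{Universality.} The variety $\X$ is defined over $\QQ$, and its virtual class is as complicated as possible in the following sense.

\begin{Theorem}\label{main2}
Let $Y$ be a smooth projective variety over $\QQ$, and let $\pi$ be an irreducible constituent of the Galois representation $H^*(Y_{\overline\QQ},\overline\QQ_\ell)$. For all sufficiently large $n$ and all $g\ge n^4$, some Tate twist of $\pi$ has non-zero multiplicity in
\[ \sum_i(-1)^i\big[H^i_c(\X_{\overline\QQ},\overline\QQ_\ell)\big]. \]
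\end{Theorem}

The proof needs the genus to be large. It says nothing about a fixed small genus, and in particular nothing about $g=1$ or Higman's original conjecture. It does not treat the unitriangular groups, and we do not estimate the first rank in which Conjecture \ref{conj} fails.

Theorem \ref{main2} is in the spirit of the universality theorem of Belkale and Brosnan for graph hypersurfaces \cite{BB}. As in their work, the last step is the universality of matroid realization spaces, due to Mn\"ev \cite{Mn}. However, they have one variety for every graph, whereas we have only the two parameters $n$ and $g$, and most of the work goes into isolating a single matroid. We also use the two-sided orbits of Andr\'e \cite{And} and Diaconis--Isaacs \cite{DI}, and Flajolet's encoding of arc diagrams by lattice paths \cite{Fla}.

The paper has two parts. In Section \ref{sec:orbits}, we express the point count of $\X$ through coadjoint orbits, and extract from it, by two limiting procedures, a sum over tuples of $N$ flags. In Section \ref{sec:app}, we let $N$ vary to isolate the realization space of any given matroid of rank three, and we deduce the theorems. One matrix computation is postponed to Appendix \ref{app}.

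\section{Coadjoint orbits and representation varieties}\label{sec:orbits}

\subsection{The ring of counting functions}

Schemes are separated and of finite type over $\ZZ$. We write $\#Y$ for the function $q\mapsto|Y(\FF_q)|$, and identify two functions of $q$ if they agree outside finitely many characteristics. Let $\cR$ be the $\QQ(q)$-span of the functions $\#Y$. It contains the counting functions of constructible sets.

\begin{Definition}
A \emph{multiplicity} is a $\QQ(q)$-linear map $\phi\colon\cR\to\QQ(q)$ such that, for every scheme $Y$, the value $\phi(\#Y)$ lies in $\ZZ[q]$ and has degree at most $\dim Y_\QQ$.
\end{Definition}

\begin{Example}\label{ex:mult}
(i) By a theorem of Katz \cite[Appendix, Theorem 6.1.2]{HRV}, the equality $\#Y=\#Y'$ implies $e(Y_\CC)=e(Y'_\CC)$. Hence there is a multiplicity $\phi_a$ with $\phi_a(\#Y)=\sum_je_jq^j$, where $e_j$ is the coefficient of $u^{j+a}v^j$ in $e(Y_\CC)$. It is non-zero on the $a$-th power of an elliptic curve.

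(ii) Let $\pi$ be as in Theorem \ref{main2}, twisted to have weight $0$ or $1$. By the trace formula and Chebotarev's theorem, $\#Y'$ determines the multiplicity $m_j$ of $\pi(-j)$ in $\sum(-1)^i[H^i_c(Y'_{\overline\QQ},\overline\QQ_\ell)]$. The weights that occur lie between $0$ and $2\dim Y'_\QQ$ \cite{Del}, so $\phi_\pi(\#Y')=\sum_jm_jq^j$ is a multiplicity. By purity, it is non-zero on a model of $Y$.
\end{Example}

We apply $\phi$ to polynomials and power series over $\cR$ coefficientwise, and we write $[t^i]$ for the coefficient of $t^i$.

\subsection{The orbit polynomial}

Let $S$ be a totally ordered set of $n$ \emph{vertices}. Let $V=\FF_q^S$, with basis $e_1,\dots,e_n$ and flag $V_i=\langle e_1,\dots,e_i\rangle$. Let $\fb\supset\fu$ be the algebras of upper triangular and strictly upper triangular matrices. The trace pairing identifies $\fu^*$ with $\End(V)/\fb$. An \emph{object} on $S$ is an orbit $M$ of $\fb^\times=\U_n(\FF_q)$ on this space. We write $|M|=n$, and $X\in\End(V)$ for a representative.

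The stabilizer of $X$ is the unit group of the algebra $\fe(X)=\{Y\in\fb\mid[X,Y]\in\fb\}$. The diagonals of its elements form a unital subalgebra of $\FF_q^S$, so they are the functions constant on the parts of some partition of $S$. Lifting idempotents and conjugating them to diagonal matrices, we write $M$ as a direct sum of indecomposable objects on these parts, its \emph{components}. They are unique, since a matrix conjugating one such sum to another can be replaced by its diagonal blocks. Let $c(M)$ be their number.

Let $2\rho(M)$ be the rank on $\fu$ of the form $\omega_X(Y,Y')=\tr(X[Y,Y'])$. Its radical is $\fe(X)\cap\fu$, so the orbit $M$ has $(q-1)^{n-c}q^{2\rho}$ elements. Therefore the number of objects in a constructible invariant set belongs to $\cR$. If this number is $O(q^k)$, then its image under any multiplicity has degree at most $k$, by the Lang--Weil estimates. We will use this often. Define
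\[ Z_n(y,t)=\sum_{|M|=n}y^{n-c(M)}t^{\rho(M)}\in\cR[y,t]. \]

\begin{Proposition}\label{prop:frob}
We have $\#\X=|\U_n(\FF_q)|^{2g-1}(q-1)^nZ_n\big((q-1)^{1-2g},q^{2-2g}\big)$.
\end{Proposition}

\begin{proof}
In characteristic greater than $n$, the orbit method \cite{Kaz} gives a bijection between the irreducible characters of $1+\fu$ and its orbits on $\fu^*$. It is equivariant for the diagonal torus, and an orbit of size $q^{2\rho}$ gives a character of degree $q^\rho$. The stabilizer of this character in the torus has order $(q-1)^c$, which is prime to $q$. By Clifford theory, each object accounts for $(q-1)^c$ irreducible characters of $\U_n(\FF_q)$, of degree $(q-1)^{n-c}q^\rho$. Now apply Frobenius' formula $|\mathfrak X_G(\Sigma_g)|=|G|^{2g-1}\sum_\chi\chi(1)^{2-2g}$.
\end{proof}

For example, $Z_2=1+y$ recovers the polynomial for $\U_2$ in \cite[Theorem 1.1]{HV}.

\subsection{Words, chains and tubes}

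Define the \emph{heights} $h_i=\rk(X\colon V_i\to V/V_i)$, and put $r_i=\rk(X\colon V_{i-1}\to V/V_i)$. Give the vertex $i$ the letter $\sU$, $\sD$, $\sH$ or $\sS$ according to whether $(h_{i-1}-r_i,h_i-r_i)$ is $(0,1)$, $(1,0)$, $(1,1)$ or $(0,0)$. The resulting \emph{word} determines all $h_i$ and $r_i$. A vertex has the same letter in an object as in its component. The row and column of an $\sS$ can be cleared by conjugation, so such a vertex is a component by itself.

The \emph{width} of an object is its number of letters $\sU$. An indecomposable object of width one has all $r_i=0$, so it is represented by $Xe_i=e_{i+1}$. We call it a \emph{chain}. Put $\lambda(M)=\sum_ir_i$, and define the \emph{excess}
\[ \eps(M)=\rho(M)-\tfrac12\lambda(M). \]

\begin{Lemma}\label{lem:dim}
\textup{(i)} Every object has $\eps(M)\ge0$.

\textup{(ii)} There are $O(q^{(b-1)v/2})$ indecomposable objects of width $b\ge1$ on $v$ vertices.
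\end{Lemma}

\begin{proof}
(i) For matrix units in $\fu$ we have $\omega_X(E_{ki},E_{jl})=\delta_{ij}X_{lk}-\delta_{kl}X_{ij}$, and the second term requires $j<i$. Grouping rows by $i$ and columns by $j$ gives a block triangular matrix whose diagonal blocks have ranks $r_i$. So $2\rho\ge\lambda$.

(ii) Left and right multiplication by $\fb^\times$ preserve the word, and they reduce $X$ to a strictly lower triangular partial permutation matrix. Hence there are $O(q^{v-1})$ two-sided orbits of $1+\fu$. The one containing $X$ has $q^\delta$ elements, where $\delta$ is the dimension of $X\fu+\fu X$ in $\fu^*$. The maps $Y\mapsto XY$ and $Y\mapsto YX$ from $\fu$ to $\fu^*$ are transposes of each other and have rank $\lambda$. So their kernels meet in codimension $\delta$, and their images meet in dimension $2\lambda-\delta$. Their difference therefore has rank $2\rho\ge2\delta-2\lambda$. With (i) this gives $\delta-2\rho\le\lambda/2$. An indecomposable object has $(q-1)^{v-1}q^{2\rho}$ elements and satisfies $r_i\le b-1$, so the bound follows.
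\end{proof}

For a direct sum we write $\rho(M\oplus M')=\rho(M)+\rho(M')+\rho(M,M')$, and define $\eps(M,M')$ in the same way. Here $2\rho(M,M')$ is the rank of $\omega_X$ on the entries that join $M$ to $M'$. Both $\rho(M,M')$ and $\eps(M,M')$ are additive in each argument.

Consider $M\oplus P$, where $P$ is a chain with vertices $p_1<\dots<p_m$. Let $V$ and $X$ refer to $M$, and let $G_i\subset V$ be spanned by the vertices before $p_i$. Writing out the form shows that $\rho(M,P)$ is the rank of
\[ \Psi\colon\bigoplus_{i=1}^mG_i\to\bigoplus_{i=1}^mV/G_i,\qquad(x_i)\mapsto(Xx_i-x_{i+1}),\qquad x_{m+1}=0. \]
The same formula with $m=1$ shows that inserting an $\sS$ at height $h$ increases $\rho$ by $h$. Since $\Psi$ is block bidiagonal, its rank is at least each of
\[ \alpha=\sum_i\rk(X\colon G_i\to V/G_i),\qquad\beta=\dim G_m/G_1. \]
Also $\lambda(M\oplus P)=\lambda(M)+\alpha+\beta$, so
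\begin{equation}\label{eq:pair}
\eps(M,P)=\rk\Psi-\tfrac12(\alpha+\beta)\ge\tfrac12|\alpha-\beta|.
\end{equation}

A \emph{tube} is an object with word $\sU^b\sH^k\sD^b$. Summands of tubes are tubes. By the reduction to a partial permutation matrix, a tube of width $b$ on $v$ vertices has a representative $X$ inducing a bijection $V_{v-b}\to V/V_b$. We always use such a representative.

\begin{Lemma}\label{lem:zero}
Suppose that $M\oplus P$ is a tube, where $M$ has width $b$ and $P$ is a chain with $m\ge3$ vertices. Put $a=\dim G_1$, $a'=\dim V/G_m$, and
\[ K_i=\big\langle X^{l-1}e_r\mid r\le a,\ 1\le l\le i\big\rangle+\big\langle X^{l-1}e_r\mid a<r\le b,\ 1\le l\le i-2\big\rangle. \]
Then $\eps(M,P)=0$ if and only if
\begin{gather}
|M|=2a+2a'+(m-2)b,\label{eq:num}\\
K_i\subset G_i\subset K_{i+1}\quad(1\le i<m),\qquad K_{m+1}\subset G_m.\label{eq:kry}
\end{gather}
In that case the vectors listed for $K_m$ are independent. Condition \eqref{eq:num} is also necessary for $m=2$.
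\end{Lemma}

\begin{proof}
We have $\alpha=a+a'+(m-2)b$ and $\beta=|M|-a-a'$, so \eqref{eq:num} says that $\alpha=\beta$. Assume this. The kernel of $\Psi$ lies in the space of sequences in $V$ with $x_1\in G_1$ and $x_{i+1}\in Xx_i+G_i$ for $i<m$, and this space has dimension $\sum\dim G_i-\beta$. Put $H_1=G_1$ and $H_{i+1}=XH_i+G_i$. It follows that $\eps(M,P)=0$ if and only if $H_i\subset G_i$ for $i\le m$ and $XH_m\subset G_m$.

If \eqref{eq:kry} holds, then $H_i=K_i$ for $i\le m$ by induction, and these conditions hold. Conversely, suppose that they hold. We have $\dim H_2=2a$. For $2\le i<m$, the space $H_{i+1}$ contains $V_b+XH_i$, which has dimension $b+\dim H_i$. So $\dim H_m\ge2a+(m-2)b=|M|-2a'$. But $H_m$ lies in $G_m\cap X^{-1}G_m$, which has dimension $|M|-2a'$. Hence equality holds at each step, and $H_i=K_i$ for $i\le m$. This gives \eqref{eq:kry} and the independence.
\end{proof}

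\subsection{Reduction to tubes}

Until the end of Section \ref{sec:matroid}, we fix a multiplicity $\phi$ and assume that
\begin{equation}\tag{H}\label{H}
\phi(Z_n)=0\quad\text{for infinitely many }n.
\end{equation}
Our goal is to deduce that $\phi=0$.

For a word $u$ without letters $\sS$, of width $b$, put $Z(u)=\sum y^{b-c(M)}t^{\rho(M)}$, where $M$ runs over the objects with word $u$. Put $Z^{(j)}(u)=[y^j]Z(u)$. The following relation is proved in Appendix \ref{app}.

\begin{Lemma}\label{lem:rel}
If $u$ ends at height $h$, then
\[ Z(u\,\sU\sD\,u')=tZ(u\,\sD\sU\,u')+yt^hZ(u\,\sH\,u')+t^{2h}Z(uu'). \]
\end{Lemma}

\begin{Proposition}\label{prop:pole}
For each $j$ there is a constant $C$ with the following property. For all $w\ge2$ and $k\ge0$, the polynomial $\phi\big(Z^{(j)}(\sU^w\sH^k\sD^w)\big)$ is a finite linear combination of polynomials $\phi\big(Z^{(j')}(u_1u_2u_3)\big)$ with $j'<j$, where:
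\begin{enumerate}
\item[\textup{(i)}] the coefficients lie in $\QQ(t)$ and have order at least $-Cw$ at $t=0$;
\item[\textup{(ii)}] $u_1$ and $u_3$ arise from $\sU^w$ and $\sD^w$ by inserting at most $C$ letters;
\item[\textup{(iii)}] $u_2$ starts and ends at height $w$, its length is within $C$ of $k$, and all but at most $C$ of its letters are letters $\sH$ at height $w$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $a(u)$ be the number of letters $\sU$ and $\sH$ in $u$, so that $|u|\le2a(u)$ if $u$ starts and ends at the same height. Summing over all insertions of letters $\sS$ gives
\begin{equation}\label{eq:G}
G=\sum_nZ_nx^n=\sum_uy^{a(u)}x^{|u|}Z(u)\prod_{i=0}^{|u|}\frac1{1-xt^{h_i}}.
\end{equation}
Only finitely many words contribute to $[y^r]G$. So, for large $n$, we have $[y^r]\phi(Z_n)=\sum_hp_h(n)t^{hn}$ with finitely many $p_h\in\QQ(q,t)[n]$. Comparing degrees in $t$ and using \eqref{H}, we find that all $p_h$ vanish. Thus each $[y^r]\phi(G)$ is a polynomial in $x$.

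Put $\xi=xt^w=1-\eta$, and expand each $[y^r]G$ as a Laurent series in $\eta$. Then substitute
\[ \eta=y\Big(\sigma+\frac1{1-t}\Big) \]
and expand at $\sigma=\infty$. A coefficient of a negative power of $\sigma$ is a finite combination of coefficients of negative powers of $\eta$. Hence $\phi$ kills the coefficient of $y^{w-1+j}\sigma^{-k-1}$. We compute this coefficient.

Only words that reach height $w$ matter. We cut them at each visit to that height and extend $Z$ linearly. Their contribution to \eqref{eq:G} is then $y^wZ\big(\mathcal I(\eta-\mathcal E)^{-1}\mathcal O\big)$. Here $y^w\mathcal I$, $\mathcal E$ and $\mathcal O$ are the weighted sums of the initial pieces, of the pieces between consecutive visits, and of the final pieces. We have
\[ \mathcal E=y\Big(x\,\sH+\frac{x^2}{1-\xi t}\,\sU\sD+\frac{x^2}{1-\xi/t}\,\sD\sU\Big)+O(y^2). \]
By Lemma \ref{lem:rel}, we may replace this $\sU\sD$ by $t\,\sD\sU+yt^w\sH+t^{2w}$. The coefficient of $\sD\sU$ then vanishes at $\xi=1$. After the substitution we obtain
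\[ \eta-\mathcal E=y\Big(\sigma-t^{-w}\sH-\sum_{i\ge1}y^iR_i\Big), \]
where $R_i$ is a combination of words of length at most $2i+2$, with coefficients that are polynomials in $\sigma$ of degree at most $i$. Likewise, the coefficient of $y^i$ in $\mathcal I$ or $\mathcal O$ involves words of length at most $w+2i$, and has degree at most $i$ in $\sigma$. The constant terms are $\kappa t^{-w^2}\sU^w$ and $\kappa t^{-w^2}\sD^w$, where $\kappa=\prod_{h<w}(1-t^{h-w})^{-1}$.

So the required coefficient is $\kappa^2t^{-w(2w+k)}Z^{(j)}(\sU^w\sH^k\sD^w)$ plus terms $Z^{(j')}(u)$ with $j'<j$, where $u$ satisfies (ii) and (iii). All coefficients in the $\eta$-expansion of $(1-\xi t^{h-w})^{-1}$, for $h\ne w$, have order at least $\max(0,w-h)$ in $t$. Each initial or final piece visits every height below $w$. Therefore the coefficient of $Z^{(j')}(u)$, divided by $\kappa^2$, has order at least $-w|u|$. Since $|u|\le2w+k+O_j(1)$, this gives (i).
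\end{proof}

Fix $d\ge3$ and put $\Delta=\binom d2$. A \emph{block} is a component of width $d$. Let $T_{w,N}=\sum t^{\eps(M)}$, summed over the tubes with word $u_0=\sU^w\sH^{(N-2)w}\sD^w$ whose components are one block and $w-d$ chains.

\begin{Proposition}\label{prop:tube}
There is a constant $C$, depending only on $d$, such that for all $N\ge2$, all $\eps$ and all sufficiently large $w$,
\[ \deg\phi\big([t^\eps]T_{w,N}\big)\le(\Delta-1)N+C. \]
\end{Proposition}

\begin{proof}
Implied constants depend only on $d$. Apply Proposition \ref{prop:pole} to $u_0$ with $j=d-1$, and take the coefficient of $t^{\lambda(u_0)/2+\eps}$. Every word $u$ that occurs has $Nw+O(1)$ letters and satisfies $\lambda(u)\ge\lambda(u_0)-O(w)$. So every contributing object has excess at most $\eps+O(w)$.

Let $M_i$ be the components of such an object that are not chains, and $b_i$ their widths. Then $\sum(b_i-1)\le d-1$. Each $M_i$ has $O(1)$ vertices in $u_1$ and $u_3$, and at least $w-O(1)$ chains $P$ start in $u_1$ and end in $u_3$. For these chains, \eqref{eq:pair} gives $2\eps(M_i,P)\ge|M_i|-b_i|P|-O(1)$. All other contributions to the excess are non-negative, by \eqref{eq:pair} and by Lemma \ref{lem:dim}(i) for $\bigoplus M_i$. Summing over $P$, we get $|M_i|\le b_iN+O(1)$ for large $w$.

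By Lemma \ref{lem:dim}(ii), the contributing objects with given widths $b_i$ give a term of degree at most $N\sum\binom{b_i}2+O(1)$. We have $\sum\binom{b_i}2\le\Delta-1$, unless there is a single $M_i$ and it has width $d$. In that case the object is counted by $T_{w,N}$.
\end{proof}

\subsection{Reduction to clusters}

Let $N\ge5$ be odd. A \emph{cluster} of width $s$ is an object on $Ns$ vertices such that, for $1\le l<N$, the matrix $X$ maps $V_{ls}$ into $V_{(l+1)s}$ and induces a bijection $V_{ls}/V_{(l-1)s}\to V_{(l+1)s}/V_{ls}$. It is a tube. Its $N$ consecutive groups of $s$ vertices are its \emph{layers}. A summand of a cluster is a cluster with the induced layers.

The \emph{trivial} cluster is the sum of $s$ chains, of which the $i$-th passes through the $i$-th vertex of each layer. The \emph{concatenation} of two clusters is their direct sum, with the first placed before the second in each layer.

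\begin{Lemma}\label{lem:subst}
In Lemma \ref{lem:zero}, suppose that $M$ is a cluster and that $P$ starts before or after the whole first layer of $M$. Then whether $\eps(M,P)=0$ depends only on the vertex sets of $M$ and $P$. If $\eps(M,P)=0$ and $|P|=N$, then each $p_l$ lies on that same side of the $l$-th layer.
\end{Lemma}

\begin{proof}
If $a=0$, then $K_i=V_{(i-2)b}$, and if $a=b$, then $K_i=V_{ib}$. (Indices are truncated to $[0,Nb]$.) Now apply Lemma \ref{lem:zero}.
\end{proof}

Call a component of a tube a \emph{good chain} if it is a chain with $N$ vertices and has zero excess with every other component. An \emph{atom} is a cluster that consists of chains and at most one block, is not a concatenation, and has no good chain starting between two letters $\sU$ of the block. By Lemma \ref{lem:subst}, an atom of width $s>1$ has no good chain at all. Hence it has at most $4\eps$ chains.

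Let $A(x)$ and $A^0(x)$ be the sums of $x^st^\eps$ over the atoms with and without a block. Modulo any power of $t$ they are polynomials, and $A^0(x)\equiv x$ modulo $t$. So there is a unique $\theta\in1+t\,\QQ[[t]]$ with $A^0(\theta)=1$.

\begin{Proposition}\label{prop:atom}
There is a constant $C$, depending only on $d$, such that for all odd $N\ge5$ and all $\eps$,
\[ \deg\phi\big([t^\eps]A(\theta)\big)\le(\Delta-1)N+C. \]
\end{Proposition}

\begin{proof}
Fix $N$, a bound $\eps_0$, and an exponent greater than $(\Delta-1)N+C$, where $C=C(d)$ is large enough for Proposition \ref{prop:tube} and for Step 3 below. Let $\psi\colon\cR\to\QQ$ be the coefficient of this power of $q$ in the expansion of $\phi$ at $q=\infty$. We work modulo $t^{\eps_0+1}$ and let $w\to\infty$ through odd values. We know that $\psi(T_{w,N})=0$, and we must show that $\psi(A(\theta))=0$. The constants in $O(\cdot)$ are independent of $w$, and those in $O_d(\cdot)$ depend only on $d$.

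We consider tubes with word $u_0$ and excess at most $\eps_0$, consisting of chains and at most one block.

\smallskip\noindent\emph{Step 1: good chains.}
All but $O(1)$ chains $P$ have zero excess with every other component. For such a $P$ and any component $M$ of width $b$, \eqref{eq:num} shows that $|M|-b|P|$ is even and at most $2b$ in absolute value. There are $Nw$ vertices in total. So $|P|$ is odd, and all components have $O(1)$ vertices. The lengths of these chains differ by at most two, so they are all at least $N$ or all at most $N$. Counting vertices again shows that the number of good chains is $w'=w-O(1)$.

The \emph{pattern} of a tube is its partition into components. For a block $M$, the number $\eps(M,P)$ depends on $P$ only through the way in which their vertices interleave, and there are $O(1)$ such ways. Hence the tubes with a given pattern contribute $O(1)$ to $\psi(T_{w,N})$, also if the set of good chains is prescribed.

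Number the good chains $P_1,\dots,P_{w'}$ in the order in which they start, and let $(i,l)$ be the $l$-th vertex of $P_i$. By Lemma \ref{lem:zero}, the vanishing of their mutual excesses means that $(i,l)<(i',l)<(i,l+2)$ for $i<i'$, whenever these vertices exist. Thus the vertices with odd $l$ run through the chains in cyclic order, and so do those with even $l$. We call these two sequences the \emph{tracks}.

Let $s(\tau)$ be the number of odd minus the number of even vertices among the first $w'+\tau$ good vertices. This is a walk from $w'$ to $0$ with $k=(N-2)w'$ steps $\pm1$. The inequalities $(i,l)<(i,l+1)$ say that it stays in $[0,w']$. So arrangements of $w'$ good chains correspond bijectively to such walks. Let $W_{w'}$ be their number. Doubling the first chain shows that $W_{w'}\le W_w$.

\smallskip\noindent\emph{Step 2: typical walks.}
Call a tube \emph{typical} if its walk has no $\log^2w$ consecutive equal steps and satisfies
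\begin{equation}\label{eq:typ}
\Big|s(\tau)-w'+\frac\tau{N-2}\Big|\le\frac{\min(\tau,k-\tau)}{2N^2}\qquad\text{whenever }\min(\tau,k-\tau)\ge\log^2w.
\end{equation}
Consider a uniformly random ordering of the $k$ steps. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, the sum of the first or last $\tau$ steps deviates from its mean by $\gamma\tau$ or more with probability at most $2e^{-\gamma^2\tau/2}$. Neither kind of step has frequency above $2/3$. So the ordering is atypical with probability $O(w^{-B})$ for every $B$. It stays in $[0,w']$ with probability bounded below: force a large constant number of steps at each end to go down, and apply the same inequality to the rest. The other components can be inserted in $w^{O(1)}$ ways. Hence atypical tubes have $O(w^{-B}W_w)$ patterns for every $B$, and we will neglect them.

In a typical tube, $s$ comes within $O(1)$ of $0$ or $w'$ only in the first and last $\log^2w$ steps. Consequently, with $L=\lceil\log^3w\rceil$,
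\begin{equation}\label{eq:sep}
(i',l)<(i,l+1)\qquad\text{if }L/2\le i\le w'-L/2\text{ and }i'-i=O(1).
\end{equation}

For $1\le i<w'$, \emph{gap} $i$ is the place between $P_i$ and $P_{i+1}$. Gap $0$ consists of the places before $P_1$ and after $P_{w'}$. Each letter $\sU$ of another component lies in a gap, according to its position among the vertices $(i,1)$. We regard the cuts between the last $\sU$ and the first $\sD$ as moments of time. A track that has passed $p$ vertices sits in gap $p\bmod w'$, and a maximal interval during which it stays there is a \emph{visit}.

Let $n_i$ be the number of vertices of $P_i$ passed at a given moment. Then $n_i=n_{i+1}$ if no track is in gap $i\ge1$, and $n_1=n_{w'}+2$ if no track is in gap $0$. Let $M$ be another component, and let $F$ be the span of its vertices passed so far. Lemma \ref{lem:zero} for $M$ and $P_i$ gives
\begin{equation}\label{eq:sand}
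K^{(i)}_{n_i}\subset F,\qquad\text{and}\qquad F\subset K^{(i)}_{n_i+2}\quad\text{if }n_i\le N-2.
\end{equation}

\smallskip\noindent\emph{Step 3: blocks spread over several gaps.}
Suppose that the tube is typical and that the letters $\sU$ of its block $M$ occupy at least two gaps, with multiplicities $d_1,d_2,\dots$. The vectors $X^{l-1}e_r$ with $r\le d$ and $l\le N-2$ are independent. Extend them to a basis.

Consider a moment with $n_1\le N-4$ at which no track is in the gap of $e_r$. Apply \eqref{eq:sand} to the two chains adjacent to that gap. It gives a number $\nu_r$ such that $F$ contains $X^{l-1}e_r$ for $l\le\nu_r$ and has zero coordinate on it for $l>\nu_r$. Here $\nu_r=n_i$ for gap $i\ge1$, and $\nu_r$ is $n_1$ or $n_{w'}$ for gap $0$. Also, $F$ has zero coordinates on the added basis vectors.

Call a complete visit to an occupied gap \emph{isolated} if, throughout it, $n_1\le N-5$ and the other track is in unoccupied gaps. At either end of an isolated visit there is a good vertex, and each occupied gap is free of tracks just before or just after that vertex. Passing a good vertex does not change $F$. So at both ends $F$ is a prescribed coordinate subspace, and its dimension grows by the relevant $d_i$ during the visit.

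Both tracks can be in occupied gaps only for $O_d(1)$ values of $s$. By \eqref{eq:typ}, each value is taken within an interval of at most $w'$ steps. Hence each occupied gap has at most $N$ and at least $N-O_d(1)$ isolated visits. Since $|M|\le(N+2)d$, these visits account for all but $O_d(1)$ vertices of $M$. In our basis, the flag of $M$ therefore depends on at most $N\sum\binom{d_i}2+O_d(1)$ parameters.

The last prescribed subspace has codimension $O_d(1)$, and $X$ is known on it. The other values of $X$ matter only modulo this subspace, which adds $O_d(1)$ parameters. Since $\sum\binom{d_i}2\le\Delta-1$, the functional $\psi$ kills the contribution of these tubes. From now on, every component that is not a good chain starts in a single gap.

\smallskip\noindent\emph{Step 4: components in one gap.}
Let $M$ be a sum of components in gap $i\ge1$, of width $b$. Condition \eqref{eq:num} for $P_i$ and $P_{i+1}$ gives $|M|=Nb$, and puts the letters $\sD$ of $M$ between $(i,N)$ and $(i+1,N)$. Whenever $n_i=n_{i+1}=l$, we have
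\begin{equation}\label{eq:layer}
F=\big\langle X^{l'-1}e_r\mid r\le b,\ l'\le l\big\rangle=V_{lb}.
\end{equation}
This follows from \eqref{eq:sand} for $l\le N-2$, and by dimension for $l=N-1$. For a component in gap $0$, \eqref{eq:sand} gives $F=K^{(1)}_{n_1}$ whenever no track is in that gap. In both cases, the letters $\sH$ of $M$ occur only during visits to its gap, and \eqref{eq:num} locates its letters $\sD$ up to $O(1)$ choices. So, given a typical walk and the gap, there are $(\log w)^{O(1)}$ ways to place the vertices of $M$.

\smallskip\noindent\emph{Step 5: summation.}
Let $P^-$ be the first good chain starting after vertex $L$, and $P^+$ the last one starting before vertex $w-L$. The components starting between them are \emph{inner}, and the others are \emph{outer}. A \emph{skeleton} is a tube all of whose inner components are good chains. Let $m(S)=w-O(L)$ be the number of inner chains of a skeleton $S$. By Step 4, typical skeleta have at most $(\log w)^{O(1)}W_w$ patterns.

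In a typical tube, \eqref{eq:sep} and \eqref{eq:layer} show that the components in each inner gap form a cluster. So the inner components form, in a unique way, a sequence of atoms. Replace each atom by the trivial cluster with the same layers. Conversely, by \eqref{eq:sep}, any $O(1)$ consecutive inner chains of a typical skeleton form a trivial cluster. So we can substitute for the inner chains any sequence of atoms of total width $m(S)$ and bounded excess, keeping at most one block in all.

In both directions, the excess between an atom and a component outside it remains zero. Against a chain, this follows from Lemma \ref{lem:subst}, applied to one atom at a time; an inner block is removed first and inserted last. Against an outer block, the chains $P^-$ and $P^+$ have the same $a$, $a'$ and $K_i$. The $l$-th vertex of an inner chain lies between their $l$-th vertices, so that chain inherits \eqref{eq:num} and \eqref{eq:kry}.

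Thus, up to negligible sets of patterns, tubes correspond bijectively to pairs of a skeleton and a sequence of atoms, and excesses add. So $\psi(T_{w,N})$ is, up to a negligible error, the image under $\psi$ of
\[ \sum_{S\text{ without block}}t^{\eps(S)}[x^{m(S)}]\frac{A(x)}{(1-A^0(x))^2}+\sum_{S\text{ with block}}t^{\eps(S)}[x^{m(S)}]\frac1{1-A^0(x)}. \]
Write $1-A^0(x)=(1-x/\theta)J(x)$. Then $J\equiv1$ modulo $t$, so $J$ and $1/J$ are polynomials modulo $t^{\eps_0+1}$. For large $m$, the two coefficients of $x^m$ above are therefore $\theta^{-m}\big(mA(\theta)/J(\theta)^2+\mathrm{const}\big)$ and $\theta^{-m}/J(\theta)$. Multiplying by $\theta^w/W_w$, we get, coefficientwise in $t$,
\[ 0=w\,\frac{\psi(A(\theta))}{J(\theta)^2}\,\Big(\frac1{W_w}\sum_{S\text{ without block}}t^{\eps(S)}\theta^{w-m(S)}\Big)+O\big((\log w)^{O(1)}\big), \]
where $S$ runs over typical skeleta. A skeleton without block and of excess zero has only good chains, by Step 1. So the constant term of the bracket tends to $1$. A lowest non-zero coefficient of $\psi(A(\theta))$ would now give a contradiction.
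\end{proof}

\section{Applications}\label{sec:app}

We now compute the terms of high degree in $A(\theta)$, and use their dependence on $N$ to prove that $\phi=0$.

\subsection{Tuples of flags}

The subdiagonal blocks of a cluster of width $s$ identify the $N$ spaces $V_{ls}/V_{(l-1)s}$ with $\FF_q^s$. This produces $N$ complete flags in $\FF_q^s$, with stabilizer algebras $\fb_l$ and nilradicals $\fu_l$. The remaining data are the diagonal blocks $X_l\in\mathfrak{gl}_s/\fb_l$. Conjugation by superdiagonal blocks $Y_l$ replaces $X_l$ by $X_l+Y_l-Y_{l-1}$. So clusters correspond to $\GL_s$-orbits of $N$ flags together with an element of $\mathfrak{gl}_s/\sum\fb_l=(\bigcap\fu_l)^*$.

If this element is zero, then $\rho$ is the rank of the difference map $\bigoplus\fu_l\to\mathfrak{gl}_s^{N-1}$. Since $\lambda=(N-1)s(s-1)$, in this case
\begin{equation}\label{eq:flags}
\eps=\tbinom s2-\dim\textstyle\bigcap_l\fu_l.
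\end{equation}

Call an $N$-tuple of flags in $\FF_q^d$ \emph{generic} if only scalar matrices preserve all its flags. A generic tuple belongs to exactly one cluster, which is indecomposable, and $\PGL_d$ acts freely on generic tuples. A non-scalar matrix preserves $O(q^{\Delta-1})$ flags. So the non-generic tuples, and the clusters over them, number $O(q^{(\Delta-1)N+2d^2})$.

\begin{Definition}
A \emph{shuffle} of size $m$ is a total order on $[m]=\{1,\dots,m\}$, together with a map $p\colon[m]\to\{0,\dots,d\}$ that is non-decreasing for this order. A \emph{marked flag} is a shuffle together with a complete flag $\Phi$ in $\FF_q^d$.

A \emph{configuration} $\cA$ of size $m$ is a partial order on $[m]$, together with subspaces $W_i\subset W_i'\subset\FF_q^d$ such that $W_i$ and $W'_i$ are non-decreasing for this order. A marked flag is \emph{compatible} with $\cA$ if its order extends that of $\cA$ and $W_i\subset\Phi_{p(i)}\subset W'_i$ for all $i$. Let $f(\cA)$ be the number of compatible marked flags, and put
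\[ \eps(\cA)=\Delta+\sum_i\dim W'_i/W_i+\#\{\text{incomparable pairs}\}. \]
The configuration is \emph{split} if some non-empty subset of $[m]$ lies above its complement and has all $W_i=\FF_q^d$, or lies below its complement and has all $W'_i=0$.
\end{Definition}

For a shuffle extending the order of $\cA$, compatibility means that $E_k\subset\Phi_k\subset E'_k$ for all $k$, where
\[ E_k=\sum_{p(i)\le k}W_i,\qquad E'_k=\bigcap_{p(i)\ge k}W'_i. \]
These are conditions on the position of $\Phi$ relative to two fixed flags. So the number of solutions is a sum of structure constants of the Iwahori--Hecke algebra. It is a polynomial in $q$, and it depends only on the dimensions of the $E_k$, the $E'_k$ and their intersections. Thus, for each $m$, we may regard $f$ as a constructible function with values in a finite subset of $\ZZ[q]$.

We have $\deg f(\cA)=\Delta$ exactly when some shuffle imposes no condition on $\Phi$. In that case
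\begin{equation}\label{eq:oneside}
W_i=0\quad\text{or}\quad W'_i=\FF_q^d\qquad\text{for each }i.
\end{equation}

\begin{Proposition}\label{prop:config}
Let $\mathcal F\subset\QQ[q]$ be a set of polynomials of degree $\Delta$ that is stable under multiplication by positive rationals. Suppose that every configuration with $f(\cA)\in\mathcal F$ has $\eps(\cA)\ge\eps^*$. Then $\phi$ kills
\[ \sum_{m\le4\eps^*}\frac1{m!}\,\#\big\{\cA\text{ non-split of size }m\mid f(\cA)\in\mathcal F,\ \eps(\cA)=\eps^*\big\}. \]
\end{Proposition}

\begin{proof}
A cluster consisting of a generic block and $m$ chains is a free $(\PGL_d\times S_m)$-orbit of $N$-tuples of marked flags. To a tuple we attach the strongest configuration $\cA$ with which all its members are compatible. Its order is the intersection of the $N$ orders, and $W_i$ and $W'_i$ are the intersection and the sum of the $N$ spaces $\Phi_{p(i)}$.

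By \eqref{eq:flags}, the cluster has excess $\eps(\cA)$. It is a concatenation exactly when $\cA$ is split. A good chain has $W_i=W'_i$. This subspace belongs to all $N$ flags, so it is $0$ or $\FF_q^d$ by genericity. Hence the cluster is an atom exactly when $\cA$ is non-split.

Define $\mu(\cA)\in\ZZ[t]$ by M\"obius inversion, as follows. The sum of $\mu(\cA')$, over all $\cA'$ weaker than or equal to $\cA$, is $t^{\eps(\cA)}$ if $\cA$ is non-split, and $0$ otherwise. Weakening a configuration strictly increases $\eps$. So, modulo $t^{\eps(\cA)+1}$, the polynomial $\mu(\cA)$ is $t^{\eps(\cA)}$ for non-split $\cA$, and $0$ for split $\cA$. Up to the contribution of non-generic tuples, we obtain
\[ [t^{\eps^*}]A(\theta)=[t^{\eps^*}]\sum_{m\le4\eps^*}\frac{\theta^{d+m}}{m!\,|\PGL_d(\FF_q)|}\sum_{\cA\text{ of size }m}\mu(\cA)f(\cA)^N. \]

The same inversion without a block shows that each coefficient of $A^0$ is a rational combination of powers $b^N$ of positive integers, with coefficients independent of $N$. The same then holds for $\theta$. So the right-hand side is a finite sum $\sum_fc_ff^N$, with $c_f\in\cR$ independent of $N$. Here $f$ runs over distinct polynomials of the form $bf(\cA)$, all with positive leading coefficient.

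By Proposition \ref{prop:atom}, $\sum\phi(c_f)f^N$ has degree at most $(\Delta-1)N+O_d(1)$ for odd $N\ge5$. Fix $f$, and apply $\prod_{f'\ne f}(\mathsf T-f'^2)$, where $\mathsf T$ is the shift $N\mapsto N+2$. This gives $\deg(\phi(c_f)f^N)\le(\Delta-1)N+O(1)$. So $\phi(c_f)=0$ whenever $\deg f=\Delta$.

Finally, we sum over $f\in\mathcal F$. By the hypothesis on $\eps^*$, only the constant term of $\theta$ and the lowest term of $\mu$ contribute. This gives the stated sum, divided by $|\PGL_d(\FF_q)|$.
\end{proof}

For $f$ of degree $\Delta$ and $R\ge1$, divide $f$ by the number of complete flags in $\FF_q^d$ and expand in powers of $q^{-1}$. Let $\Sigma_R(f)$ be the set of $i\in[R]$ for which $q^{-i}$ occurs.

\begin{Lemma}\label{lem:supp}
Let $d>5R$ and $\deg f(\cA)=\Delta$. For a shuffle extending the order of $\cA$, put $\kappa=\sum_{k<d}\dim E_k$ and $\kappa'=\sum_{k>0}\operatorname{codim}E'_k$. Then $\Sigma_R(f(\cA))$ is the set of values $\kappa+\kappa'$ that lie in $[R]$. Each non-zero summand $\dim E_k$ or $\operatorname{codim}E'_k$ of such a value belongs to $\Sigma_R(f(\cA))$ as well.
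\end{Lemma}

\begin{proof}
Choose $\Phi_{d-1},\Phi_{d-2},\dots$ in turn. The proportion of flags with $E_k\subset\Phi_k$ for all $k$ is
\[ \prod_{k<d}\frac{q^{k+1-\dim E_k}-1}{q^{k+1}-1}\le q^{-\kappa}, \]
and a dual formula holds for the $E'_k$. If $\kappa,\kappa'\le R$, then the two sets of conditions involve only $k\ge d-R$ and $k\le R$, respectively. Outside a proportion $O(q^{2R-d})$ of flags, $\Phi_{d-R}$ is transverse to $E'_1$, and we apply the dual formula inside $\Phi_{d-R}$. So in all cases the proportion of compatible flags is $q^{-\kappa-\kappa'}+O(q^{-R-1})$. Summing over shuffles proves the first claim.

For the second claim, we use \eqref{eq:oneside} to define a new shuffle. Put $i$ at position $0$ if $W'_i\ne\FF_q^d$, and at position $1$ if $W_i=0$ and $W'_i=\FF_q^d$. If $W_i\ne0$, put $i$ at position $d-1$ when $p(i)\le k$, and at position $d$ otherwise. This respects the order of $\cA$ and gives $\kappa+\kappa'=\dim E_k$. The case of $E'_k$ is dual.
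\end{proof}

\subsection{Matroids of rank three}\label{sec:matroid}

Let $\mathsf M$ be a loopless matroid of rank three on $[m]$. Let $Y(\mathsf M)$ be the scheme of $m$-tuples of points in $\mathbb P^2$ with rank function $\rk_{\mathsf M}$. The next lemma is the classical construction of von Staudt, as used in \cite{Mn,BB}.

\begin{Lemma}\label{lem:staudt}
The functions $\#Y(\mathsf M)$, for $\mathsf M$ without coloops, span $\cR$.
\end{Lemma}

\begin{proof}
It suffices to treat an affine scheme $Y$. After adding variables, its equations have the forms $a=1$, $a+b=c$ and $ab=c$. We work with lines in the dual plane. Up to a unique element of $\PGL_3$, four lines in general position are the line at infinity, $x=0$, $y=0$ and $x+y=1$. Add the lines $x=1$, $y=1$ and $x=y$. For each variable $a$, add the lines $x=a$, $y=a$, $x+y=a$ and $y=ax$.

The line $x=a$ is an arbitrary finite vertical line. Each of the other added lines joins two distinct intersection points of earlier lines. The equations of $Y$ say that certain lines coincide or are concurrent. All these conditions depend only on the matroid of the lines. So $\#\PGL_3\cdot\#Y$ is a sum of functions $\#Y(\mathsf M)$. The first four lines exclude coloops.
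\end{proof}

\begin{Proposition}\label{prop:zero}
Hypothesis \eqref{H} implies $\phi=0$.
\end{Proposition}

\begin{proof}
Let $\mathsf M$ have no coloops. We show that $\phi(\#Y(\mathsf M))=0$. Put $\Lambda=5\cdot2^m$. For non-empty $I\subset[m]$, define
\[ r_0(I)=2+\rk_{\mathsf M}(I)\in\{3,4,5\},\qquad r(I)=r_0(I)+\Lambda\sum_{i\in I}2^{i-1}. \]
Put $R=r([m])$ and choose $d>(m+5)R+m^2$. Let $Y$ be the scheme of tuples of subspaces $W_1,\dots,W_m$ of $d$-space with $\dim\sum_{i\in I}W_i=r(I)$ for all $I$.

\smallskip\noindent\emph{Comparison of $Y$ and $Y(\mathsf M)$.}
Since there are no coloops, $W_i^0=W_i\cap\sum_{j\ne i}W_j$ has dimension three. Every linear relation among the $W_i$ involves only the $W_i^0$, so the $W_i^0$ have rank function $r_0$. They span five dimensions, and any two span at most four. Hence they contain a common two-dimensional subspace, and their images in the quotient give a point of $Y(\mathsf M)$.

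Conversely, we can choose these subspaces of dimensions two and five, and a point of $Y(\mathsf M)$, arbitrarily. We then enlarge the $W_i^0$ by vectors that are independent modulo their sum. The number of choices is a fixed non-zero rational function of $q$. So it suffices to prove $\phi(\#Y)=0$, and we may assume that $Y$ is not empty.

\smallskip\noindent\emph{The target configurations.}
A point of $Y$ gives a non-split configuration with the trivial order and all $W'_i=\FF_q^d$. We call these configurations, their relabellings and their duals \emph{targets}. They have
\[ \eps(\cA)=\eps^*:=\Delta+\sum_i\big(d-r(\{i\})\big)+\tbinom m2<\Delta+md+m^2. \]
By Lemma \ref{lem:supp}, all targets have the same set $\Sigma^*=\Sigma_R(f(\cA))$. It contains every $r(I)$, and each of its elements is a sum of values of $r$. No $r(I)$ is a sum of two or more values of $r$. Indeed, such a sum would have fewer than $2^m$ terms, so its residue modulo $\Lambda$ would lie in $[6,\Lambda)$.

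Let $\mathcal F$ be the set of polynomials $f$ of degree $\Delta$ with $\Sigma_R(f)=\Sigma^*$. Let $\cA$ be a configuration of any size with $f(\cA)\in\mathcal F$ and $\eps(\cA)\le\eps^*$. We claim that $\eps(\cA)=\eps^*$, and that $\cA$ is split or a target.

Let $T_+$ be the set of $i$ with $0<\dim W_i\le R$, and $T_-$ the set of $i$ with $0<\operatorname{codim}W'_i\le R$. By \eqref{eq:oneside}, these sets are disjoint, and each of their elements contributes at least $d-R$ to $\eps(\cA)$. By the choice of $d$, we get $|T_+|+|T_-|\le m$.

By Lemma \ref{lem:supp} for $\cA$, each $r(I)$ is a sum of terms $\dim E_k$ and $\operatorname{codim}E'_k$ that lie in $\Sigma^*$. By the remark on residues, it is a single such term. So each $r(I)$ equals $\dim\sum_{i\in I'}W_i$ for a lower set $I'$ of $T_+$, or the dual quantity for an upper set of $T_-$. There are $2^m-1$ distinct values $r(I)$. This forces one of $T_+$ and $T_-$ to have $m$ elements and to be an antichain. By duality, we may suppose that it is $T_+$. Then $r'(I')=\dim\sum_{i\in I'}W_i$ is a bijection from the non-empty subsets of $T_+$ to the values of $r$.

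The function $\nu=\lfloor r'/\Lambda\rfloor$ is monotone and subadditive, and it is a bijection onto $[2^m-1]$. Number $T_+$ so that $\nu(\{1\})<\dots<\nu(\{m\})$. Values below $\nu(\{i\})$ are taken on subsets of $[i-1]$, so $\nu(\{i\})\le2^{i-1}$. But $2^m-1=\nu(T_+)\le\sum\nu(\{i\})$. So equality holds throughout, $\nu$ is additive, and $r'=r$.

Thus $T_+$ alone accounts for $\eps^*$, and $\eps(\cA)=\eps^*$. Any further element $i$ has $W_i=W'_i$ and is comparable with all the others. By \eqref{eq:oneside}, it makes $\cA$ split. This proves the claim.

There are $2\,m!\,\#Y$ targets, so Proposition \ref{prop:config} gives $\phi(\#Y)=0$. By Lemma \ref{lem:staudt}, $\phi=0$.
\end{proof}

\subsection{Virtual classes of representation varieties}

Theorems \ref{main1} and \ref{main2} are the cases $\phi=\phi_a$ and $\phi=\phi_\pi$ (Example \ref{ex:mult}) of the following result.

\begin{Theorem}
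Let $\phi$ be a non-zero multiplicity. Then $\phi(\#\X)\ne0$ for all sufficiently large $n$ and all $g\ge n^4$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:zero}, $\phi(Z_n)\ne0$ for all large $n$. Let $Y_{c,\rho}\subset\fu^*$ be the constructible set with invariants $c$ and $\rho$. The polynomials $p_{c,\rho}=\phi(\#Y_{c,\rho})$ have degree at most $\binom n2$, and they are not all zero. Proposition \ref{prop:frob} gives
\[ \phi(\#\X)=q^{(2g-1)\binom n2}\sum_c(q-1)^{2gc}\sum_\rho p_{c,\rho}(q)\,q^{-2g\rho}. \]
Take the least $c$ for which some $p_{c,\rho}$ is non-zero. Since $2g>\binom n2$, the terms of the inner sum have no monomials in common. So the inner sum is a non-zero Laurent polynomial with at most $n^4$ terms. By Vandermonde's determinant, it vanishes at $q=1$ to order less than $n^4\le2g$. The terms with larger $c$ vanish to order at least $2g(c+1)$, so they cannot cancel it.
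\end{proof}

\appendix
\section{Exchanging two adjacent vertices}\label{app}

We prove Lemma \ref{lem:rel}. A sum over objects is a sum over classes $X\in\End(V)/\fb$ with weight $(q-1)^{c-n}q^{-2\rho}$.

Let $i<j$ be the two adjacent vertices. Let $V^-$ and $V^+$ be spanned by the earlier and the later vertices. Let $X^0$ be the part of $X$ on $V^-\oplus V^+$, and let $\Gamma\colon V^-\to V^+$ be its corner, of rank $k$. The other entries of $X$ are two rows $\gamma_i,\gamma_j\in(V^-)^*$, two columns $\zeta_i,\zeta_j\in V^+$, and $\mu=X_{ji}$.

The letters at $i,j$ are $\sU\sD$ exactly when the following conditions hold:
\begin{itemize}
\item $\gamma_i$ is a combination of $\gamma_j$ and the rows of $\Gamma$;
\item $\zeta_j$ is a combination of $\zeta_i$ and the columns of $\Gamma$;
\item $\left(\begin{smallmatrix}\gamma_j&\mu\\ \Gamma&\zeta_i\end{smallmatrix}\right)$ has larger rank than both $\left(\begin{smallmatrix}\gamma_j\\ \Gamma\end{smallmatrix}\right)$ and $(\Gamma\ \zeta_i)$.
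\end{itemize}
The last two ranks are then both $k$ or both $k+1$.

If they are both $k$, then $h=k$, and conjugation clears the two rows and the two columns. The object is the sum of the chain on $\{i,j\}$ and an arbitrary object with word $uu'$. The map $\Psi$ has rank $2h$, so this case contributes $t^{2h}Z(uu')$.

Suppose that they are both $k+1$, so that $h=k+1$. Consider triples $(X^0,\gamma,\zeta)$, with $\gamma$ outside the row space and $\zeta$ outside the column space of $\Gamma$. Such a triple defines the following matrices, in which unlisted entries are zero:
\begin{itemize}
\item $X_{\sH}$, with a single middle vertex, having row $\gamma$ and column $\zeta$;
\item $X_{\sD\sU}$, with $\gamma_i=\gamma$ and $\zeta_j=\zeta$;
\item $X_\nu$ for $\nu\in\FF_q$, with $\zeta_i=\zeta$, $\gamma_j=\gamma$ and $\gamma_i=\nu\gamma$.
\end{itemize}
They have the same letters at all other vertices. Every class with letter $\sH$ is an $X_{\sH}$. Clearing $(\mu,\zeta_i)$ and then $\gamma_j$ by conjugation maps the classes with letters $\sD\sU$ onto the $X_{\sD\sU}$, with fibres of size $q^{2k}$. In the present case of $\sU\sD$, we clear the multiple of $\zeta_i$ in $\zeta_j$, then the rest of $\zeta_j$, then the part of $\gamma_i$ in the row space of $\Gamma$, and finally $\mu$. This maps the classes onto the $X_\nu$, with fibres of size $q\cdot q^k\cdot q^k\cdot q=q^{2k+2}$.

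It remains to prove that
\begin{equation}\label{eq:app}
\begin{aligned}
\rho(X_0)&=\rho(X_{\sD\sU})+1,&\qquad c(X_0)&=c(X_{\sD\sU}),\\
\rho(X_1)&=\rho(X_{\sH})+k+1,&c(X_1)&=c(X_{\sH}).
\end{aligned}
\end{equation}
Indeed, the value $\nu=0$ then contributes $tZ(u\,\sD\sU\,u')$. Scaling the vertex $i$ turns $X_\nu$, for $\nu\ne0$, into the matrix $X_1$ of the triple $(X^0,\gamma,\nu\zeta)$. So these $q-1$ values together contribute $yt^hZ(u\,\sH\,u')$.

Write $Y\in\fb$ in terms of its part $Y^0$ on $V^-\oplus V^+$, with diagonal blocks $Y^-$ and $Y^+$, its columns $a_i,a_j\in V^-$, its rows $b_i,b_j\in(V^+)^*$, its diagonal entries $d_i,d_j$, and $s=Y_{ij}$. We use $\wedge$ for the antisymmetrized natural pairing. Then
\begin{align*}
\omega_{X_\nu}={}&\omega_{X^0}+\Gamma a_i\wedge b_i+\Gamma a_j\wedge b_j+\gamma Y^-\wedge(a_j+\nu a_i)+b_i\wedge Y^+\zeta\\
&+\gamma a_j\wedge d_j+\nu\,\gamma a_i\wedge d_i+d_i\wedge b_i\zeta+(\gamma a_i-b_j\zeta)\wedge s.
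\end{align*}
The algebra $\fe(X)$ is the orthogonal of $\fu$ in $\fb$ for $\omega_X$.

For $\nu=0$, the terms other than the last form $\omega_{X_{\sD\sU}}$, with the names $i$ and $j$ exchanged. They involve $a_i$ only through $\Gamma a_i$, so $\gamma a_i$ is a coordinate that does not occur in them. Hence the rank increases by two. The equations of $\fe(X_0)$ are $s=0$, those of $\fe(X_{\sD\sU})$, and one equation that determines $\gamma a_i$. So the diagonals are the same.

For $\nu=1$, put $a=a_i+a_j$ and $b'=b_j-b_i$, and write $\omega_{X_{\sH}}$ in the variables $(Y^0,a,b_i,d_i)$. Then
\[ \omega_{X_1}=\omega_{X_{\sH}}+\Gamma a_j\wedge b'+\gamma a_j\wedge(d_j-d_i)+(\gamma a-b_i\zeta-\gamma a_j-b'\zeta)\wedge s. \]
The coordinates $\gamma a_j$ and $b'\zeta$ are independent of $\Gamma a_j$ and $b'\Gamma$. So the rank on $\fu$ increases by $2k+2$. Pairing with these two coordinate directions gives $s=0$ and $d_j=d_i$ on $\fe(X_1)$. The remaining equations are those of $\fe(X_{\sH})$, together with equations that can always be solved for $a_j$ and $b'$. This proves \eqref{eq:app}.\qed

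\end{document}
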